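# The inverse of Lusztig's new basis, and two conjectures on its Fourier transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig constructed a new basis of the Grothendieck group of unipotent representations of a finite Chevalley group, unitriangular with respect to the irreducible representations. For classical groups we expand every irreducible unipotent representation in this basis by a cancellation-free formula. The nonzero coefficients are, up to explicit signs, products of Grassmannian Kazhdan–Lusztig polynomials evaluated at 1. The formula determines Lusztig's partial order and gives the converse of his triangularity theorem. We deduce that his conjecture that the nonzero entries of the Fourier matrix are signed powers of 2 fails in every dimension greater than 8. We also prove his expectation that the Fourier transform is triangular in the second version of the basis in type $D$.

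## 1. Introduction

### 1.1. The new basis

Let $G$ be a split adjoint group of type $B$, $C$ or $D$ over a finite field. The unipotent representations in one family are indexed by a symplectic $\mathbb F_2$-space $V$, of dimension $2n$ say. Their Grothendieck group is the group $\mathbb Z[V]$ of functions $V\to\mathbb Z$. The irreducible representations are the delta functions $\delta_x$. We recall the basis of [L20] in the circular form developed in [L20a, L23a, L26].

Put $N=2n+1$, $S=\mathbb Z/N$ and $\mathbb N=\{0,1,2,\dots\}$. The space $V$ has generators $e_s$ ($s\in S$) and the single relation $\sum_s e_s=0$. For $n\ge1$, the form is given by $(e_s,e_t)=1$ if and only if $t=s\pm1$.

A **profile** is a function $g:S\to\mathbb N$ such that, for every $s$,
$$g(s+1)=g(s)\pm1\qquad\text{or}\qquad g(s+1)=g(s)=0 .$$
A step of the second kind is called **flat**. Since $N$ is odd, every profile has a flat step.

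To $g$ attach the set $B$ of all connected components of the sets $\{s:g(s)\ge d\}$, $d\ge1$. These components are cyclic intervals. They determine $g=g_B$, because $g(s)$ is the number of them that contain $s$. Let $\mathcal B$ be the set of all such $B$. Put
$$e_I=\sum_{s\in I}e_s,\qquad L_B=\operatorname{span}\{e_I:I\in B\},\qquad \Psi_B=\mathbf 1_{L_B},$$
$$\epsilon(B)=\sum_s\lceil g_B(s)/2\rceil\, e_s\in V,\qquad \rho(B)=\sum_s\lceil g_B(s)/2\rceil\in\mathbb N .$$

For classical groups, the main theorem of [L20] (see 1.17, 1.21 and 1.22 there) is the following. The translation into the present notation is in [L23a, §2] and [L26, 1.2].

**Theorem (Lusztig).** *Each $L_B$ is isotropic of dimension $|B|$ and contains $\epsilon(B)$. The map $\epsilon:\mathcal B\to V$ is bijective. The relation $\epsilon(B)\in L_A$ generates a partial order $B\le A$. Hence the $\Psi_B$ form a basis of $\mathbb Z[V]$, and*
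$$\delta_{\epsilon(A)}=\sum_B r_{A,B}\Psi_B,\qquad r_{A,A}=1,\qquad r_{A,B}\ne0\ \Rightarrow\ B\le A .$$

### 1.2. The best previous results

All the results below are due to Lusztig.

*The order.* If $B\le A$, then $g_B\le g_A$ pointwise [L23a, Theorem 1.4] and $|B|\le|A|$ [L24, 2.4–2.5]. As far as I know, neither a criterion for $B\le A$ nor a general formula for $r_{A,B}$ has been given.

*The Fourier matrix.* Write
$$\Phi\delta_x=2^{-n}\sum_y(-1)^{(x,y)}\delta_y,\qquad \Phi\Psi_B=\sum_C f_{B,C}\Psi_C .$$
The matrix $(f_{B,C})$ is triangular [L20a]. Lusztig conjectured that its nonzero entries are signed powers of 2 [L23a, 4.4(a)], and more precisely that they are of the form $\pm2^{-t}$ with $0\le t\le n$ [L24, Conjecture 3.4]. He verified this for $n\le4$.

*Type $D$.* A second version of the basis was sketched in [L20, §2] and established in [L23]. In [L23, 5.2], triangularity of the Fourier transform in that basis is stated to be likely, and is verified in dimension at most 4.

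For the exceptional types, which we do not treat, see [L26a].

### 1.3. New results

Suppose $g_B\le g_A$. On an interval $I\in B$ both profiles are positive, so $g_A-g_B$ has constant parity $\eta(I)\in\{0,1\}$ there. Put $\omega(A,B)=\sum_{I\in B}\eta(I)$. Let $p(A,B)$ be the number of maps $\mu:B\to\mathbb N$ such that
$$\mu(I)\le\mu(J)\ \text{ if } J\subset I,\qquad \mu(\{t\})\le\Big\lfloor\frac{g_A(t)-g_B(t)}2\Big\rfloor\ \text{ if }\{t\}\in B. \tag{1}$$

**Theorem A.** *Let $A,B\in\mathcal B$.*

1. *The conditions $r_{A,B}\neq0$, $B\le A$ and $g_B\le g_A$ are equivalent.*
2. *When they hold,*
$$r_{A,B}=(-1)^{\rho(A)-\rho(B)+\omega(A,B)}\,p(A,B).$$
3. *The number $p(A,B)$ is a product of Kazhdan–Lusztig polynomials of Grassmannians evaluated at 1, with one factor for each maximal interval of $B$.*

For example, take $n=2$ and $g_A=(0,1,2,1,0)$ at $s=0,\dots,4$. The theorem gives
$$\delta_{e_1+e_2+e_3}=\Psi_{[1,3],\{2\}}-\Psi_{\{1\},\{3\}}+\Psi_{\{1\}}+\Psi_{\{3\}}-\Psi_{\{2\}}-\Psi_\emptyset .$$

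**Theorem B.**

1. *For every $n\ge5$, the Fourier matrix has an entry equal to $3/32$. Thus Lusztig's conjecture, in either form, holds exactly when $\dim V\le8$.*
2. *The numbers $2^nf_{\emptyset,B}$ include $\binom{a+b}{a}$ when $n=2a+2b$, and $\tanh^{(n)}(0)$ when $n\ge1$. In particular, every odd positive integer is the numerator of some entry, and the entries are unbounded.*
3. *For all $B,C$ we have $2^{|C|-|B|}f_{B,C}\in\mathbb Z$.*

**Theorem C.** *In every dimension, the Fourier transform is triangular in the second version of the new basis in type $D$.*

The precise form of Theorem C, including the diagonal entries, is in §6.

The maps (1) are modelled on the tree labellings of Lascoux and Schützenberger [LS]. If one restricts to profiles with a single, fixed flat step, Lusztig's matrix becomes the incidence matrix between Dyck paths and link patterns, whose inverse is known [BS, KW, SZ]. Theorem A inverts the whole matrix, where the number and positions of the flat steps vary and the parity shift $\eta$ appears.

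## 2. Inserting a peak

We first fix some terminology. Two members of $B$ are nested or disjoint. A component $I$ of $\{g_B\ge d\}$ has **depth** $d(I)=d$. The profile equals $d$ at both ends of $I$, so $|I|$ is odd. Exactly $d-1$ members of $B$ strictly contain $I$. The **face** of $I$ is
$$F(I)=\{t\in I:g_B(t)=d(I)\}.$$
The faces partition $\{g_B>0\}$. Read from left to right, $I$ has the form
$$t_0,\ J_1,\ t_1,\ \dots,\ J_k,\ t_k, \tag{2}$$
where $F(I)=\{t_0,\dots,t_k\}$ and the $J_i$ are the **children** of $I$, that is, the maximal members of $B$ strictly inside $I$. We have $k=0$ only when $I$ is a singleton.

Now let $N\ge3$ and fix $s\in S$. Contract $\{s-1,s,s+1\}$ to one vertex $*$. This gives a cycle $S'$ of length $N-2$, with associated objects $V'$, $\mathcal B'$ and $\Phi'$. Define $\tau:V'\to V$ by $e_*\mapsto e_{s-1}+e_s+e_{s+1}$ and $e_t\mapsto e_t$ for $t\ne*$. The map $\tau$ preserves the forms, and
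$$e_s^\perp=\tau V'\oplus\mathbb F_2e_s .$$
Following [L20, 1.16], define $\theta:\mathbb Z[V']\to\mathbb Z[V]$ by $\theta\delta_x=\delta_{\tau x}+\delta_{\tau x+e_s}$.

Let $A\in\mathcal B'$ and $h=g_A(*)$. Define $A^+,A^-\in\mathcal B$ by replacing the value $h$ at $*$ with the three values
$$h,\ h+1,\ h\qquad\text{and}\qquad h,\ \max(h-1,0),\ h,$$
respectively.

**Lemma 1.**

(a) *$A^+$ consists of $\{s\}$ and the preimages $\tilde I\subset S$ of the intervals $I\in A$. The map $A\mapsto A^+$ is a bijection from $\mathcal B'$ onto $\{B\in\mathcal B:\{s\}\in B\}$.*

(b) *$\theta\Psi_A=\Psi_{A^+}$ and $\theta\delta_{\epsilon(A)}=\delta_{\epsilon(A^+)}+\delta_{\epsilon(A^-)}$.*

(c) *$\rho(A^+)=\rho(A)+h+1$ and $\rho(A^-)=\rho(A)+h$.*

(d) *Every nonempty $B\in\mathcal B$ contains a singleton, and $\rho(B)=\sum_{I\in B}d(I)$.*

*Proof.* (a) The set $\{g_{A^+}\ge d\}$ is the preimage of $\{g_A\ge d\}$, except that for $d=h+1$ it has the extra component $\{s\}$. Conversely, if $\{s\}\in B$, then $g_B(s\pm1)=g_B(s)-1$, so the peak can be removed.

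(b) Since $e_{\tilde I}=\tau e_I$, we have $L_{A^+}=\tau L_A\oplus\mathbb F_2e_s$. This gives the first formula. The expressions defining $\epsilon(A^+)$, $\epsilon(A^-)$ and $\tau\epsilon(A)$ differ only in the coefficient of $e_s$. Moreover,
$$\lceil (h+1)/2\rceil-\lceil\max(h-1,0)/2\rceil=1 .$$
This gives the second formula.

(c) Use the last equality and $\lceil h/2\rceil+\lceil(h+1)/2\rceil=h+1$.

(d) A point where $g_B$ is maximal gives a singleton. The formula follows by induction from (a) and (c), since $d(\tilde I)=d(I)$ and $d(\{s\})=h+1$. ∎

## 3. Proof of Theorem A

The proof uses a form of the labellings (1) that treats both parities at once.

Let $A,B\in\mathcal B$ be arbitrary. Let $\Lambda(A,B)$ be the set of maps $\lambda:B\to\mathbb Z_{>0}$ satisfying:

- **(L1)** $\lambda(I)<\lambda(J)$ whenever $J\subsetneq I$;
- **(L2)** $g_A(t)-\lambda(I)\in2\mathbb N$ whenever $t\in F(I)$.

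Put $|\lambda|=\sum_I\lambda(I)$ and
$$R(A,B)=\sum_{\lambda\in\Lambda(A,B)}(-1)^{\rho(A)-|\lambda|}.$$

**Lemma 2.** *If $g_B\not\le g_A$, then $R(A,B)=0$. Otherwise*
$$R(A,B)=(-1)^{\rho(A)-\rho(B)+\omega(A,B)}p(A,B).$$

*Proof.* Let $\lambda\in\Lambda(A,B)$. Positivity and (L1) give $\lambda(I)\ge d(I)$. By (L2), $g_A(t)\ge d(I)=g_B(t)$ on each face $F(I)$. Hence $g_B\le g_A$, which proves the first assertion.

Assume $g_B\le g_A$, and put $\kappa(t)=\lfloor(g_A(t)-g_B(t))/2\rfloor$. The parity condition in (L2) says that
$$\lambda(I)=d(I)+\eta(I)+2\mu(I),\qquad\mu(I)\in\mathbb Z .$$
Nested intervals have the same $\eta$. So (L1) says that $\mu(I)\le\mu(J)$ for every child $J$ of $I$. Given this, positivity of $\lambda$ says that $\mu\ge0$ on the maximal intervals, and hence everywhere. The inequality in (L2) says that
$$\mu(I)\le\kappa(t)\qquad(t\in F(I)). \tag{3}$$

Suppose $I$ is not a singleton and $t\in F(I)$. By (2), $t$ is adjacent to an endpoint $u$ of a child $J$, and $u\in F(J)$. Since $g_B(u)=g_B(t)+1$ and $g_A(u)\le g_A(t)+1$, we have $\kappa(u)\le\kappa(t)$. Thus (3) for the children of $I$ implies (3) for $I$. It is therefore enough to impose (3) on singletons.

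So $\lambda\mapsto\mu$ is a bijection onto the maps (1). By Lemma 1(d), every $\lambda$ satisfies $|\lambda|\equiv\rho(B)+\omega(A,B)\pmod 2$. ∎

**Lemma 3.** *Suppose $\{s\}\notin B$. If $\lambda:B\to\mathbb Z_{>0}$ satisfies (L1), and satisfies (L2) at every $t\ne s$, then $\lambda\in\Lambda(A,B)$.*

*Proof.* We may assume that $s\in F(I)$ for some $I\in B$. Then $I$ is not a singleton. By (2), some child $J$ of $I$ has as its two neighbours $s$ and another point $t\in F(I)$. Let $u$ be the endpoint of $J$ adjacent to $s$. Then
$$g_A(s)\ge g_A(u)-1\ge\lambda(J)-1\ge\lambda(I).$$
By (L2), $g_A$ is positive on $J$. So it has no flat step on the way from $s$ through $J$ to $t$. The number of these steps is $|J|+1$, which is even. Hence $g_A(s)\equiv g_A(t)\equiv\lambda(I)\pmod2$. ∎

**Lemma 4.** *In the setting of §2, let $A\in\mathcal B'$ and $B\in\mathcal B$. Then*
$$R(A^+,B)+R(A^-,B)=\begin{cases}R(A,B')&\text{if }B=(B')^+,\\ 0&\text{if }\{s\}\notin B.\end{cases}$$

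*Proof.* The profiles of $A^+$ and $A^-$ differ only at $s$, and $\rho(A^+)=\rho(A^-)+1$. If $\{s\}\notin B$, Lemma 3 gives $\Lambda(A^+,B)=\Lambda(A^-,B)$, so all terms cancel.

Let $B=(B')^+$ and $h=g_A(*)$. For $A^+$, condition (L2) at $s$ says that the positive integer $\lambda(\{s\})$ lies in $\{h+1,h-1,h-3,\dots\}$. For $A^-$, it says that this integer lies in $\{h-1,h-3,\dots\}$. The latter description is also correct for $h=0$, when no positive value is allowed. All other conditions are the same for $A^+$ and $A^-$. So the terms that survive cancellation are the $\lambda\in\Lambda(A^+,B)$ with $\lambda(\{s\})=h+1$.

For such $\lambda$, put $\lambda'(I)=\lambda(\tilde I)$ for $I\in B'$. The face of $\tilde I$ is the face of $I$ with $*$, if present, replaced by $s-1$ and $s+1$. Hence $\lambda'\in\Lambda(A,B')$.

Conversely, extend any $\lambda'\in\Lambda(A,B')$ by $\lambda(\{s\})=h+1$. Only (L1) with $J=\{s\}$ needs checking, and it is vacuous if no member of $B'$ contains $*$. Otherwise let $I$ be the smallest such member. Then $*\in F(I)$, so $\lambda'(I)\le h$, and larger intervals have smaller labels. Thus (L1) holds.

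So the surviving terms are in bijection with $\Lambda(A,B')$. The signs agree, because $\rho(A^+)-|\lambda|=\rho(A)-|\lambda'|$ by Lemma 1(c). ∎

*Proof of Theorem A.* Define a linear form $\phi_B$ on $\mathbb Z[V]$ by $\phi_B(\delta_{\epsilon(A)})=R(A,B)$. We show by induction on $N$ that
$$\phi_B(\Psi_C)=\begin{cases}1&B=C,\\0&B\ne C.\end{cases} \tag{4}$$

If $C=\emptyset$, then $\Psi_C=\delta_{\epsilon(\emptyset)}$, and (4) follows from Lemma 2. This covers $N=1$. Otherwise choose $\{s\}\in C$ and write $C=(C')^+$, so that $\Psi_C=\theta\Psi_{C'}$. By Lemmas 1(b) and 4, $\phi_B\circ\theta=0$ if $\{s\}\notin B$, and $\phi_B\circ\theta=\phi_{B'}$ if $B=(B')^+$. In the first case $B\ne C$, so (4) holds. In the second case it follows from the induction hypothesis.

Applying $\phi_B$ to the equation defining $r_{A,B}$ now gives $r_{A,B}=R(A,B)$.

The map $\mu=0$ satisfies (1) whenever $g_B\le g_A$. So, by Lemma 2, $r_{A,B}\ne0$ if and only if $g_B\le g_A$. By Lusztig's theorem, $r_{A,B}\ne0$ implies $B\le A$. Finally, the matrix $(r_{A,B})$ is triangular for the pointwise order, so its inverse is too. This means that $\epsilon(B)\in L_A$ implies $g_B\le g_A$. Hence $B\le A$ implies $g_B\le g_A$. Parts 1 and 2 follow.

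For part 3 we use the following theorem of [LS]; see [SZ] for its formulation in terms of paths. Let $\alpha\ge\beta$ be paths with steps $\pm1$ and the same endpoints. They index Schubert varieties $X_\alpha\subset X_\beta$ in a Grassmannian, with the highest path indexing the point. Match the up steps of $\beta$ with later down steps, as parentheses. Then the Kazhdan–Lusztig polynomial is
$$P_{\alpha,\beta}(z)=\sum_\mu z^{|\mu|}.$$
Here $\mu$ runs over the maps from matched pairs to $\mathbb N$ that weakly increase inwards and are at most $(\alpha(t)-\beta(t))/2$ on a pair forming a peak at $t$.

Let $I=[a,b]$ be a maximal interval of $B$. On $[a-1,b+1]$ put $\beta_I=g_B$ and $\alpha_I=g_A-\eta(I)$. These paths have steps $\pm1$, and their difference is even and nonnegative. Prepend up steps to $\alpha_I$ and down steps to $\beta_I$ until their left endpoints agree. Append down steps to $\alpha_I$ and up steps to $\beta_I$ until their right endpoints agree.

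This creates no new matched pair in $\beta_I$. So the matched pairs correspond to the $J\in B$ with $J\subset I$, and the bounds at the peaks are those in (1). Therefore $p(A,B)=\prod_I P_{\alpha_I,\beta_I}(1)$. ∎

## 4. Entries of the Fourier matrix

We have $\Phi\Psi_B=2^{|B|-n}\mathbf 1_{L_B^\perp}$ and $L_{B^+}^\perp=\tau(L_B^\perp)\oplus\mathbb F_2e_s$. Hence $\Phi\theta=\theta\Phi'$. This gives the reduction used in [L20a]:
$$f_{B^+,C^+}=f_{B,C},\qquad f_{B^+,C}=0\ \text{ if }\{s\}\notin C. \tag{5}$$
Put
$$c_B=2^nf_{\emptyset,B}=\phi_B(\mathbf 1_V)=\sum_{A\ge B}r_{A,B}.$$

In this section $g_B$ has only one flat step, from $2n$ to $0$. It is thus a Dyck path on $[0,2n]$. If $g_A\ge g_B$, every flat step of $g_A$ is a flat step of $g_B$. So the $A\ge B$ are exactly the Dyck paths on $[0,2n]$ lying weakly above $g_B$. For these, $\omega(A,B)=0$, and
$$c_B=\sum_{A\ge B}(-1)^{\rho(A)-\rho(B)}p(A,B). \tag{6}$$
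The exponent $\rho(A)-\rho(B)=\frac12\sum_s(g_A(s)-g_B(s))$ is the number of boxes between the two paths.

*Proof of Theorem B(1).* Take $n=5$ and
$$g_B=(0,1,0,1,2,3,2,1,2,1,0),\qquad B=\{\{1\},[3,9],[4,6],\{5\},\{8\}\}.$$
Then $\rho(B)=9$. Every $A\ge B$ has $g_A(1)=1$, $g_A(8)=2$ and $g_A(5)\in\{3,5\}$.

Suppose $g_A(5)=3$. All three bounds in (1) are zero, so $p(A,B)=1$. Independently of the rest of the path, $(g_A(2),g_A(3),g_A(4))$ is one of
$$(0,1,2),\quad(2,1,2),\quad(2,3,2),\quad(2,3,4).$$
These four choices have alternating signs, so these terms of (6) cancel.

Suppose $g_A(5)=5$. Then $g_A(s)=\min(s,10-s)$ and $\rho(A)=15$. A map $\mu$ as in (1) vanishes on $\{1\}$, $\{8\}$ and $[3,9]$. The remaining condition is $0\le\mu([4,6])\le\mu(\{5\})\le1$. So $p(A,B)=3$.

Hence $c_B=3$ and $f_{\emptyset,B}=3/32$. By (5), this entry occurs for every larger $n$. The cases $n\le4$ of the conjecture are verified in [L24, 3.3–3.4]. ∎

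*Proof of Theorem B(2).* First let $g_B$ be the path $U^{2a}D^{2a}U^{2b}D^{2b}$, where $U$ and $D$ denote up and down steps. The Dyck paths above it agree with it at its peaks, so $p(A,B)=1$. They correspond to the partitions inside a $2a\times2b$ rectangle. By (6), $c_B$ is a Gaussian binomial coefficient evaluated at $-1$:
$$c_B=\begin{bmatrix}2a+2b\\2a\end{bmatrix}_{z=-1}=\binom{a+b}{a}.$$

Next let $B=Z_n:=\{\{1\},\{3\},\dots,\{2n-1\}\}$, so that $\rho(B)=n$. Every Dyck path lies above $g_B$. Put $a_j=(g_A(2j-1)+1)/2$. Then
$$a_1=a_n=1,\qquad |a_{j+1}-a_j|\le1,\qquad p(A,B)=a_1\cdots a_n .$$
Fix the sequence $(a_j)$. If $a_{j+1}=a_j$ for some $j$, there are two choices of $g_A(2j)$, and their contributions cancel.

Otherwise $a_{j+1}=a_j\pm1$ for all $j$. Then $n=2k+1$ is odd, and $A$ is determined by $g_A(2j)=2\min(a_j,a_{j+1})$. The closed walk $(a_j)$ crosses each edge an even number of times, so the even positions contribute an even number to $\rho(A)$. Since $a_j\equiv j\pmod 2$, we get $\rho(A)-n\equiv k\pmod2$.

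Thus $c_B=0$ for even $n$, while for $n=2k+1$,
$$c_B=(-1)^k\sum a_1\cdots a_n .$$
The sum is over the walks $(a_1,\dots,a_n)$ on $\mathbb Z_{>0}$ from 1 to 1 with steps $\pm1$. For $T=\tan x$ we have $(T^a)'=a(T^{a-1}+T^{a+1})$. Differentiating $T$ a total of $n$ times and setting $x=0$ shows that the sum is $\tan^{(n)}(0)$. Hence $c_{Z_n}=\tanh^{(n)}(0)$.

For odd $n$, $|\tanh^{(n)}(0)|\sim2\,n!\,(2/\pi)^{n+1}$, so the entries $2^{-n}c_{Z_n}$ are unbounded. ∎

For instance, $f_{\emptyset,Z_7}=-272/128=-17/8$.

## 5. Integrality

Let $E_M$ be the space of even subsets of $[1,M]$, with symmetric difference as addition and the form $(X,Y)=|X\cap Y|\bmod 2$. For $J\subset[1,M]$ define
$$w_J(X)=(-1)^{|X|/2+|J\cap X|}\qquad(X\in E_M).$$
Then $w_J=w_{J^c}$, and
$$w_J(X+Y)=(-1)^{(X,Y)}w_J(X)w_J(Y). \tag{7}$$
If $J'\ne J,J^c$, then $w_Jw_{J'}$ is a nontrivial character of $E_M$. So the $w_J$, with $J$ taken up to complement, form an orthogonal basis of the functions on $E_M$.

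**Lemma 5.** *If $L\subset E_M$ is spanned by $k$ disjoint pairs and $|J|<k$, then $\sum_{X\in L}w_J(X)=0$.*

*Proof.* One of the pairs, say $Y$, is disjoint from $J$. By (7), $w_J(X+Y)=-w_J(X)$ for all $X\in L$. ∎

Identify $V$ with $E_N$ by $e_s\mapsto\{s,s+1\}$, read modulo $N$. Then $e_{[a,b]}=\{a,b+1\}$. The intervals of $B$ begin at distinct up steps and end at distinct down steps. So $L_B$ is spanned by $|B|$ disjoint pairs.

**Lemma 6.** *The function $x\mapsto\phi_B(\delta_x)$ on $V$ is a linear combination of the $w_J$ with $|J|\le|B|$.*

*Proof.* We first show that a profile is determined by its set of up steps. At every other step, $g(s+1)=\max(g(s)-1,0)$. If $g$ and $g'$ have the same up steps, then $|g-g'|$ weakly decreases around the cycle, so it is constant. Looking at a flat step of $g$ shows that the constant is 0.

The profile $g_C$ has $|C|\le n$ up steps, and $|\mathcal B|=4^n=\sum_{j\le n}\binom Nj$. Hence exactly $\binom Nj$ elements $C$ have $|C|=j$, for each $j\le n$.

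Put $k=|B|$. The orthogonal complement of $\{\Psi_C:|C|>k\}$ therefore has dimension $\sum_{j\le k}\binom Nj$. By Lemma 5 it contains the $w_J$ with $|J|\le k$, so it is spanned by them. By (4), it contains our function. ∎

*Proof of Theorem B(3).* By repeated use of (5), it suffices to treat $B=\emptyset$. We must show that $\mathbf 1_V$ lies in the lattice
$$\mathcal L=\bigoplus_C2^{n-|C|}\,\mathbb Z\,\Psi_C .$$
By Lemma 1, $\theta$ maps the corresponding lattice for $V'$ into $\mathcal L$. We show by induction on $n$ that $\mathbf 1_K\in\mathcal L$ for every coset $K$ of the Lagrangian subspace $L_{Z_n}$. Summing over the cosets then finishes the proof. The case $n=0$ is trivial.

The coset $K$ is determined by the values $(x,e_s)$ for $s=1,3,\dots,2n-1$, which do not depend on $x\in K$. Suppose one of them is 0, and contract at that $s$. After renumbering $S'$ we have $Z_n=Z_{n-1}^+$. Since $K\subset e_s^\perp$, we get $\mathbf 1_K=\theta\mathbf 1_{K'}$ for a coset $K'$ of $L_{Z_{n-1}}$. The induction hypothesis applies.

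In the remaining case, $K$ consists of the sets $X$ that contain exactly one point of each of $\{1,2\},\dots,\{2n-1,2n\}$, and that contain $N$ exactly when $n$ is odd. Thus $K\cong\{0,1\}^n$, and $|X|$ is constant on $K$. So $w_J|_K$ depends on at most $|J|$ coordinates.

By Lemma 6, $X\mapsto\phi_C(\delta_X)$ is a multilinear polynomial of degree at most $|C|$ on this cube. Its values are integers, so its coefficients are integers by Möbius inversion. A monomial of degree $d$ has sum $2^{n-d}$ over the cube. Hence $2^{n-|C|}$ divides $\phi_C(\mathbf 1_K)$ for every $C$, which says that $\mathbf 1_K\in\mathcal L$. ∎

The exponent cannot be lowered in general: for the path $U^nD^n$, formula (6) gives $f_{\emptyset,B}=2^{-n}$.

## 6. Type D

Let $M=2m\ge2$, and let $\bar V=E_M/\{\emptyset,[1,M]\}$. This is a symplectic space of dimension $2m-2$. Write $\bar\Phi$ for its Fourier transform.

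We recall the indexing set $\mathcal D_M$ from [L20, 2.1] and [L23, 4.1–4.3]. Its elements are partial matchings of $[1,M]$. An *insertion* adds two new adjacent points, matched to each other, and renumbers the points. A matching belongs to $\mathcal D_M$ if, for some $l\ge1$, it is obtained in one of the following two ways:

- from the empty matching of $[1,2l]$, by insertions to the left of the last point;
- from the matching $\{\{j,2l-j\}:1\le j\le k\}$ of $[1,2l]$, where $k<l$ is odd, by arbitrary insertions.

In both cases at least two points are unmatched. So $|B|\le m-1$ for $B\in\mathcal D_M$, and the span of the pairs of $B$ maps injectively to $\bar V$. Let $\bar\Psi_B$ be the characteristic function of its image. By [L23, 3.10 and 4.3], the $\bar\Psi_B$ for $B\in\mathcal D_M$ form a basis of $\mathbb Z[\bar V]$.

Put $\ell(B)=\lfloor(m-|B|)/2\rfloor$.

**Theorem C (precise form).** *For every $B\in\mathcal D_M$,*
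$$\bar\Phi\bar\Psi_B\in(-1)^{\ell(B)}\bar\Psi_B+\operatorname{span}_{\mathbb Q}\{\bar\Psi_C:\ell(C)<\ell(B)\}.$$

*Proof.* **Step 1: exactly $\binom{M-1}{r}$ elements of $\mathcal D_M$ have $r$ pairs, for $0\le r\le m-1$.**

The inserted pairs form a noncrossing matching in which no pair encloses a point left uncovered by the inserted pairs. The number of such matchings of $[1,M]$ with $j\le M/2$ pairs is the ballot number
$$b(M,j)=\binom Mj-\binom M{j-1}=\binom{M-1}{j}-\binom{M-1}{j-2}.$$
An element of the first kind is such a matching of $[1,M-1]$. An element of the second kind is determined by $k$ and its inserted pairs. So the number of elements with $r$ pairs is at most
$$b(M-1,r)+\sum_{k\ge1\text{ odd}}b(M,r-k)=b(M-1,r)+\binom{M-1}{r-1}=\binom{M-1}{r}.$$
These bounds add up to $2^{M-2}=|\bar V|=|\mathcal D_M|$. Hence each of them is an equality.

**Step 2: an eigenbasis.**

If $|J|\equiv m\pmod2$, then $w_J(X^c)=w_J(X)$, so $w_J$ descends to $\bar V$. Taken up to complement of $J$, these $2^{M-2}$ functions form an orthogonal basis of $\mathbb Q[\bar V]$. Choose $J$ with $|J|=m-2\ell\le m$, and call $\ell$ the *level* of $w_J$. With $i=\sqrt{-1}$,
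$$\sum_{X\in\bar V}w_J(X)=\tfrac12\operatorname{Re}\big[(1-i)^{m-2\ell}(1+i)^{m+2\ell}\big]=(-1)^\ell\,2^{m-1}.$$
By (7),
$$(\bar\Phi w_J)(Y)=2^{1-m}\,w_J(Y)\sum_{X\in\bar V}w_J(X+Y)=(-1)^\ell w_J(Y).$$
Let $H_\ell$ be the span of the $w_J$ of level at most $\ell$, and put $H_{-1}=0$. Then $\bar\Phi$ preserves $H_\ell$ and acts on $H_\ell/H_{\ell-1}$ as $(-1)^\ell$.

**Step 3: the $\bar\Psi_B$ with $\ell(B)\le\ell$ form a basis of $H_\ell$.**

If $w_J$ has level greater than $\ell(B)$, then $|J|<|B|$. By Lemma 5, $w_J$ is then orthogonal to $\bar\Psi_B$. Hence $\bar\Psi_B\in H_{\ell(B)}$.

The number of $w_J$ of level 0 is $\frac12\binom Mm=\binom{M-1}{m-1}$. For $\ell\ge1$, the number of level $\ell$ is
$$\binom M{m-2\ell}=\binom{M-1}{m-2\ell}+\binom{M-1}{m-2\ell-1}.$$
By Step 1, in each case this equals the number of $B$ with $\ell(B)=\ell$. Since the $\bar\Psi_B$ are linearly independent, the claim follows.

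Steps 2 and 3 together prove the theorem. ∎

## References

[BS] J. Brundan and C. Stroppel, *Highest weight categories arising from Khovanov's diagram algebra II: Koszulity*, Transform. Groups 15 (2010).

[KW] R. Kenyon and D. Wilson, *Double-dimer pairings and skew Young diagrams*, Electron. J. Combin. 18 (2011).

[LS] A. Lascoux and M.-P. Schützenberger, *Polynômes de Kazhdan & Lusztig pour les grassmanniennes*, Astérisque 87–88 (1981), 249–266.

[L20] G. Lusztig, *The Grothendieck group of unipotent representations: a new basis*, Represent. Theory 24 (2020), 178–209; arXiv:1907.01401.

[L20a] G. Lusztig, *Fourier transform as a triangular matrix*, Represent. Theory 24 (2020), 470–482.

[L23] G. Lusztig, *On bases of certain Grothendieck groups, II*, arXiv:2307.01950.

[L23a] G. Lusztig, *Families of isotropic subspaces in a symplectic $\mathbf Z/2$-vector space*, arXiv:2307.09453.

[L24] G. Lusztig, *A monotonicity property for the new basis of $\mathbf C[(\mathbf Z/2)^D]$*, arXiv:2407.20953.

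[L26] G. Lusztig, *Symplectic $F_2$-vector spaces and Dyck words*, arXiv:2608.14879.

[L26a] G. Lusztig, *On the new bases attached to Weyl groups of exceptional type*, arXiv:2609.04089.

[SZ] K. Shigechi and P. Zinn-Justin, *Path representation of maximal parabolic Kazhdan–Lusztig polynomials*, J. Pure Appl. Algebra 216 (2012); arXiv:1001.1080.
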